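\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath}

\def\cc{{\mathbb C}}
\def\rr{{\mathbb R}}
\def\pp{{\mathbb P}}
\def\sph{{\mathbb S}}
\def\eps{\varepsilon}
\def\d{\partial}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\phi{\varphi}
\def\proof{\smallskip\noindent{\bf Proof. }}
\def\qed{\hfill$\square$\par\smallskip}
\newcommand{\head}[1]{\medskip\noindent{\sl #1}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{quest}{Question}
\newtheorem{cor}{Corollary}

\title{On the obstructions to imbeddability of Hartogs figures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\paragraph{\S 1. Introduction.}
This note deals with two questions about Hartogs figures in complex
manifolds, to which Chirka and Ivashkovich \cite{CI} gave counterexamples.
We characterize the manifolds in which the first question has a positive
answer. For the second one we find all the sets over which the fibers of
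a counterexample can be disks.

We write $\Delta_r$ for the disk $\{|z|<r\}$ in $\cc$, and put
$\Delta=\Delta_1$, $\sph^1=\d\Delta$, $\sph^1_a=\{a\}\times\sph^1$.
Two kinds of figures will be used.

\smallskip\noindent
(a) A {\it thin Hartogs figure} in a complex manifold $X$ is the image of
\[
H=(\{0\}\times\bar\Delta)\cup([-1,1]\times\sph^1)
\]
under a continuous imbedding $f$ which is holomorphic on
$\{0\}\times\Delta$. The figure is {\it smooth} if $f$ is a $C^\infty$
imbedding on the disk and on the cylinder.

\smallskip\noindent
(b) The {\it thick Hartogs figure} is, for $0<\eps<1$, the domain
\[
H_\eps=(\Delta_\eps\times\Delta_{1+\eps})\cup
(\Delta_{1+\eps}\times\{1-\eps<|\eta|<1+\eps\})\subset\cc^2_{\zeta,\eta}.
\]

The first question is due to Poletsky.

\begin{quest}
Does a thin Hartogs figure in $X$ always have a neighborhood
biholomorphic to an open subset of a Stein manifold?
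\end{quest}

For the second one, let $\pi:X\to\Delta$ be a holomorphic submersion of a
complex surface onto the disk, with connected fibers $X_z$. A map
$f:H_\eps\to X$ is {\it foliated} if $\pi\circ f$ depends on $\zeta$ only.
Let $\Gamma=\{\gamma_z\subset X_z\}$ be a smooth family of imbedded
circles, and let $U$ be the open set of those $z$ for which $\gamma_z$
bounds a disk in $X_z$. Assume that $0\in\d U$.

\begin{quest}
Is there, for some $\eps$, a foliated holomorphic imbedding
$f:H_\eps\to X$ such that $f(\sph^1_0)$ is homologous to $\gamma_a$ in
some fiber $X_a$, while $f(\sph^1_1)$ lies in $X_0$ and is homologous
there to $\gamma_0$?
\end{quest}

In \cite{CI} a negative answer to Question 1 is obtained in a specially
built open surface. Sarkis \cite{Sa} then found a counterexample in
$\pp^2$. He also found there a domain diffeomorphic to a ball on which all
holomorphic functions are constant, answering a question of Ivashkovich.
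In the example of \cite{CI} for Question 2 all fibers are disks with
possible punctures, and the unpunctured ones lie over a sequence of
disjoint small disks shrinking to $0$. That example is taken up again in
\cite[2.3]{Iv-2}. Its role in the theory of foliations is explained in
\cite[\S 3]{Br}.

\smallskip
Our first result settles Question 1 for every manifold. In Theorems 1, 2
and their corollaries $X$ is a connected complex manifold of dimension
$n\ge2$, and $\tau:\tilde X\to X$ is its universal covering.

\begin{thm}
The following are equivalent:

\smallskip
i) every thin Hartogs figure in $X$ has a neighborhood biholomorphic to an
open subset of a Stein manifold;

ii) every smooth thin Hartogs figure in $X$ has such a neighborhood;

iii) every domain $\Omega\Subset\tilde X$ admits a locally biholomorphic
map $\Phi$ into a Stein manifold such that $\Phi(x)=\Phi(y)$ implies
$\tau(x)=\tau(y)$.
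\end{thm}

For simply connected $X$, condition iii) says that all relatively compact
domains of $X$ are biholomorphic to domains in Stein manifolds. The reason
behind Theorem 1 is that one smooth figure can force analytic continuation
to any prescribed compact part of $\tilde X$. To state this, call a
Hausdorff complex manifold $W$ with a locally biholomorphic map $p:W\to X$
a {\it locally Stein domain over $X$} if each point of $X$ has a
neighborhood over which all components of $W$ are Stein. We do not require
$W$ to be connected. The main example is the sheaf of germs of holomorphic
functions.

\begin{thm}
Let $\Omega\Subset\tilde X$ be a domain, and let $x_1,\dots,x_m\in\Omega$,
$m\ge1$, have distinct images in $X$. There is a smooth thin Hartogs figure
$S\subset X$ through these images with the following property. For every
locally Stein domain $(W,p)$ over $X$ and every continuous section
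$s:S\to W$ there is a holomorphic map $\sigma:\Omega\to W$ with
\[
p\circ\sigma=\tau,\qquad \sigma(x_j)=s(\tau(x_j)),\quad j=1,\dots,m.
\]
The same holds with a smoothly imbedded closed real $2$-disk in place of
the figure $S$.
\end{thm}

Relative compactness cannot be dropped, as $X=\cc^n$ shows. Neither can
$\tilde X$ be replaced by $X$, as $W=\tilde X$ shows. The results of
\cite{Sa} quoted above are the case $X=\pp^2$ of the first corollary.

\begin{cor}
Let $X$ be compact with finite fundamental group. Then $X$ contains a
smooth thin Hartogs figure $S$ which meets every complex hypersurface, and
such that all holomorphic functions on connected neighborhoods of $S$ are
constant. If $X$ is simply connected, every meromorphic map from such a
neighborhood to a compact K\"ahler manifold extends meromorphically to $X$.
Moreover, $X$ contains domains diffeomorphic to a ball with the same
properties.
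\end{cor}

For instance, a K3 surface of algebraic dimension zero contains a figure
whose connected neighborhoods carry no nonconstant meromorphic function.

\begin{cor}
Question 1 has a negative answer in $X$ whenever $\tilde X$ contains a
compact analytic set of positive dimension, in particular whenever $X$
contains a rational curve. If $\tilde X$ is holomorphically convex, the
answer is positive if and only if $\tilde X$ is Stein.
\end{cor}

Question 2 turns out to be governed by analytic capacity. A compact set
$K\subset\cc$ has {\it positive analytic capacity} if some bounded
holomorphic function on $\cc\setminus K$ is nonconstant near infinity.
Otherwise $K$ is totally disconnected, separates no domain, and is
removable for bounded holomorphic functions in every open set, see
\cite{Ga}. We call a point of a closed set $E\subset\Delta$ {\it essential}
if $E$ meets every small closed disk centered at this point in a set of
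positive analytic capacity.

\begin{thm}
Let $U\subset\Delta$ be any open set with $0\in\d U$, and let
$E=\Delta\setminus U$.

\smallskip
1) There exist $X,\pi,\Gamma$ as in Question 2, with $\gamma_z$ bounding a
disk exactly for $z\in U$ and with $X_0$ an annulus, such that no foliated
holomorphic map from any $H_\eps$ to $X$ takes $\sph^1_1$ to a
noncontractible loop in $X_0$.

\smallskip
2) If $0$ is an essential point of $E$, then $X$ can be chosen so that
$X_z$ is a disk for $z\in U$ and a once punctured disk for $z\in E$.

\smallskip
3) If $0$ is not an essential point of $E$, then Question 2 has a positive
answer for all $X,\pi,\Gamma$ such that no fiber is a sphere and $\gamma_z$
bounds a disk for every $z\in U$.
\end{thm}

So an example of the kind constructed in \cite{CI}, with unpunctured fibers
exactly over $U$, exists {\it if and only if} $0$ is an essential point of
$\Delta\setminus U$. It exists for the connected dense set
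$U=\Delta\setminus[0,1)$, and it does not exist if $\Delta\setminus U$ has
zero length. Once spheres are allowed as fibers, even
$U=\Delta\setminus\{0\}$ occurs.

\smallskip
Several ingredients of the proofs are borrowed. The first smooth
nonpluripolar arc is due to Diederich and Forn\ae ss \cite{DF}. Lemma 2
combines such an arc with the known principle that a power series
converging on a nonpluripolar family of lines converges in a ball, cf.\
\cite{LM}. Double points are removed by the finger moves of
four-dimensional topology \cite{FQ}, which we make along holomorphic disks.
For related constructions with envelopes of holomorphy see \cite{FZ} and
\cite{Jo}. In \S 3 we follow \cite{CI} in applying the argument principle
to a function extended from $H_\eps$. The normalization in the proof of
part 3) is similar to the one in Nishino's theorem, see \cite[2.2]{Br}.

\paragraph{\S 2. Construction of the figure.}
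In this section $(W,p)$ is a locally Stein domain over $X$. By the
Docquier--Grauert theorem \cite{DG}, its components over any coordinate
ball are Stein. Lifts to $W$ and sections of $W$ are always continuous.
We use three elementary facts without further mention. Two lifts of a map
of a connected space coincide if they agree at one point. A section over a
compact set extends to a neighborhood. If a map of a compact space has a
lift, then all uniformly close maps have close lifts.

We need the continuity principle in the following form.

\begin{lem}
Let $\phi_t:\bar\Delta\to X$, $0\le t\le1$, be a continuous family of
topological imbeddings. Suppose that each $\phi_t(\Delta)$ is a complex
curve and each $\phi_t(\bar\Delta)$ lies in a coordinate ball. Then every
lift of $\phi$ over $(\{0\}\times\bar\Delta)\cup([0,1]\times\sph^1)$
extends to $[0,1]\times\bar\Delta$.
\end{lem}

\proof
The set of $t$ for which the given lift of $\phi_t|_{\sph^1}$ extends to
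the disk is open. Let $t_k\to t$ belong to it. For large $k$ the lifted
boundaries lie in a compact subset of a Stein component of $W$ over a ball.
By the maximum principle the lifted disks lie in its holomorphic hull,
which is compact. At the points of a compact set, $p$ is invertible on
balls of a fixed radius. Hence $\phi_t$ lifts as well.
\qed

The next lemma obtains a ball of fixed size from a one-parameter family of
disks.

\begin{lem}
There are $r>0$ and a smooth map $e:\rr\to\cc^n$ of the form
$e(t)=(1,t,b_3(t),\dots,b_n(t))$ with the following property. Let $(W,p)$
be a Stein domain over $\cc^n$, and let $o\in W$, $q=p(o)$. If for each
$t\in[0,1]$ there is a section through $o$ over the disk
$\{q+\lambda e(t):|\lambda|\le1\}$, then there is a section through $o$
over the ball $B(q,r)$.
\end{lem}

\proof
We first choose $b=(b_3,\dots,b_n)$ so that the arc
$K=\{(t,b(t)):0\le t\le1\}$ is not pluripolar in $\cc^{n-1}$. For $n=2$
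there is nothing to choose. Let $n\ge3$. Write a point of the ternary
Cantor set as $t=\sum2\epsilon_l3^{-l}$ with $\epsilon_l\in\{0,1\}$.
Divide its digits into consecutive blocks
$(\epsilon_{k,2},\dots,\epsilon_{k,n})$, $k\ge1$, and put
\[
b_j(t)=\sum_{k\ge1}\epsilon_{k,j}\,4^{-k^2},\qquad j=3,\dots,n.
\]
If $t$ and $t'$ first differ in the $k$-th block, then
$|t-t'|\ge3^{-k(n-1)}$ and $|b_j(t)-b_j(t')|\le2\cdot4^{-k^2}$. Thus
$|b_j(t)-b_j(t')|=O(|t-t'|^N)$ for every $N$. By Whitney's extension
theorem the $b_j$ extend smoothly to $\rr$.

Suppose that $0<\ell_{k+1}\le\ell_k/3$ and
$\sum2^{-k}\log(1/\ell_k)<\infty$. Then the set of all sums
$\sum\epsilon_k\ell_k$ is nonpolar, since the coin-tossing measure on it has
finite logarithmic energy. This applies to
$A=\{\sum\epsilon_k4^{-k^2}\}$. It also shows that $\{t\in[0,1]:b(t)=y\}$
is nonpolar for each $y\in A^{n-2}$, because the digits $\epsilon_{k,2}$
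remain free. So a plurisubharmonic function equal to $-\infty$ on $K$ is
equal to $-\infty$ on $\cc\times A^{n-2}$, and hence everywhere. Thus $K$
is not pluripolar.

By Siciak's theorem \cite[Ch.~5]{Kl} there is now a constant $C$ such that
every plurisubharmonic function $\psi$ on $\cc^{n-1}$ with
$\psi(y)\le\log(1+|y|)+O(1)$ satisfies
\begin{equation}\label{sic}
\psi(y)\le\max_K\psi+C+\log(1+|y|).
\end{equation}

For $\xi\in\cc^n$ let $R(\xi)$ be the supremum of the radii of the disks
$\Delta_R$ on which $\lambda\mapsto q+\lambda\xi$ has a lift taking $0$ to
$o$. The manifold
\[
\{(\xi,\lambda,x)\in\cc^n\times\cc\times W:\ p(x)=q+\lambda\xi\}
\]
is a Stein domain over $\cc^{n+1}$, and $R(\xi)$ is the boundary distance
of its point $(\xi,0,o)$ in the $\lambda$-direction. Hence $\psi=-\log R$
is plurisubharmonic or identically $-\infty$, see \cite[Ch.~2]{JP}. We have
$\psi(\lambda\xi)=\psi(\xi)+\log|\lambda|$ and
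$\psi(\xi)\le\log|\xi|+O(1)$. By assumption $\psi(e(t))\le0$ on $[0,1]$.
Applying (\ref{sic}) to $\psi(1,\cdot)$ we get $\psi(\xi)\le\log(|\xi|/r)$
with $r=\exp(-C)/\sqrt2$. This holds for $\xi_1\ne0$, and then for all
$\xi$ by the submean inequality. So every radius of $B(q,r)$ lifts from
$o$, and these lifts form the required section.
\qed

Fix $L>r+4\max_{[-1,2]}|e|$. A {\it small ball} in $X$ is a set which
corresponds to $B(0,r/2)$ in a chart mapping onto $B(0,L)$. Small balls
cover $X$. We say that a smoothly imbedded closed real $2$-disk $D$
{\it controls} a small ball $B\supset\d D$ if, for every $W$ and every
section $s$ over $D$, there is a section over $B$ equal to $s$ on $\d D$.

\begin{lem}
Let $B_1,\dots,B_N$ be small balls, not necessarily distinct. Let
$O_k\subset B_k$ be nonempty open sets, and let $F\subset X$ be finite.
Then there are pairwise disjoint smooth closed disks
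$D_k\subset X\setminus F$ such that $\d D_k\subset O_k$ and $D_k$ controls
$B_k$.
\end{lem}

\proof
{\sl Step 1. One disk.} Take a function $\rho:[-1,2]\to[0,2]$, smooth and
positive on $(-1,2]$, with $\rho(t)=\sqrt{t+1}$ near $-1$ and $\rho=2$ on
$[0,1]$. Put
\[
\Sigma=\{\lambda e(t):\ -1\le t\le2,\ |\lambda|=\rho(t)\}.
\]
The map $(t,\lambda)\mapsto\lambda e(t)$ imbeds $\rr\times\cc^*$ in
$\cc^n$. Near its center $0$ the set $\Sigma$ is the graph
$\lambda\mapsto\lambda e(|\lambda|^2-1)$. So $\Sigma$ is a smooth closed
disk. It is totally real off the center, because $e$ and $e'$ are linearly
independent over $\cc$.

In the chart of $B_k$ let $\Sigma_k=g_k(\Sigma)$. Here $g_k$ is a unitary
map followed by the translation by a point $q_k$, which ranges over a
nonempty open set $O_k'\Subset O_k$. We take $\rho(2)$ so small that the
last of the holomorphic disks
\begin{equation}\label{disks}
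g_k(\{\lambda e(t):|\lambda|\le\rho(t)\}),\qquad -1<t\le2,
\end{equation}
lies in $O_k$.

Let $s$ be a section over $\Sigma_k$, extended to a neighborhood. This
neighborhood contains the disks (\ref{disks}) for $t$ close to $-1$. By
Lemma 1 all the disks (\ref{disks}) lift, in agreement with $s$ on their
boundaries. By continuity their common center always lifts to $o=s(q_k)$.
Lemma 2 gives a section through $o$ over $B(q_k,r)\supset B_k$. It agrees
with the lift of the last disk at the center, hence on $\d\Sigma_k$. So
$\Sigma_k$ controls $B_k$.

If $n\ge3$, then for generic $q_k$ the disks $\Sigma_k$ are disjoint and
miss $F$, and we are done. From now on $n=2$.

\smallskip
{\sl Step 2. General position.} Let $M_k$ be the real hypersurface
$g_k(\{\lambda e(t):\lambda\ne0\})$, taken inside the chart. It has
coordinates $(t,\lambda)$ and complex leaves $t={\rm const}$. Choose
$g_1,g_2,\dots$ successively and generically. Then the $\Sigma_k$ miss $F$
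and meet only in finitely many transversal double points, none of which is
a center or a boundary point.

We may also assume that at each $x\in\Sigma_k\cap\Sigma_l$ with $l<k$ the
leaf of $M_k$ is transversal to $\Sigma_l$. Indeed, the triples $(g,y,x)$
with $y\in\Sigma$ and $g(y)=x\in\Sigma_l$ form a manifold of the same
dimension as the group of motions $g$. It is parametrized by $y$, $x$ and
the unitary part of $g$. A real $2$-plane in $\cc^2$ is transversal to
almost every complex line. So the bad triples form a null set, and hence
so do the bad $g$.

For each such $x$ choose a smooth arc $\beta_x$ in $\Sigma_l$ from $x$ to
$\d\Sigma_l$, transversal to the boundary. We take these arcs pairwise
disjoint, and avoiding the centers and the other double points.

\smallskip
{\sl Step 3. Making one branch complex.} Let $x\in\Sigma_k\cap\Sigma_l$,
$l<k$, have coordinates $(t_x,\lambda_x)$ in $M_k$. Near $x$ the set
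$\Sigma_l\cap M_k$ is an arc $\lambda=\lambda(t)$, transversal to $\Sigma_k$
in $M_k$. In the coordinates $t$ and $\mu=\lambda-\lambda(t)$ the surface
$\Sigma_k$ is therefore a graph $t=h(\mu)$. Since $\Sigma_k$ is transversal
to the leaves in $M_k$, we have $dh(0)\ne0$. Choose real coordinates
$\xi=(\xi_1,\xi_2)$ centered at $\mu=0$ in which $h=t_x+\xi_1$. Let $\chi$
be a smooth nondecreasing function, equal to $0$ near $0$ and to $1$ beyond
a very small positive number. Replace $h$ by
\[
h_c=t_x+\bigl(c+(1-c)\chi(|\xi|)\bigr)\xi_1,\qquad0\le c\le1.
\]
Doing this at all double points gives smooth disks $\Sigma_k^c$, with
$\Sigma_k^1=\Sigma_k$. No new intersections appear, since a graph meets the
axis $\mu=0$ only once. Near $x$ the disk $\Sigma_k^0$ is a piece of a
leaf. So it is a complex curve there, transversal to $\Sigma_l$.

We claim that $\Sigma_k^0$ still controls $B_k$. For $c>0$ we have
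$\d h_c/\d\xi_1>0$. Hence the $\Sigma_k^c$, $0<c\le1$, form an isotopy of
surfaces transversal to the leaves in $M_k$. Consequently $\Sigma_k^c$ meets
the leaf with parameter $t\in(-1,2]$ in one Jordan curve, which depends
smoothly on $t$. As the modifications are small, this curve surrounds
$\{|\lambda|\le\rho(t)/2\}$. A section over $\Sigma_k^0$ extends over
$\Sigma_k^c$ for small $c>0$. Now the argument of Step 1 applies to the
disks bounded by these curves, and proves the claim.

\smallskip
{\sl Step 4. Removing the double points.} Keep $x,k,l$ as above. Prolong
$\Sigma_l$ and $\beta_x$ slightly beyond $\d\Sigma_l$. We get an arc
$\beta:[0,1]\to X$ with $\beta(0)=x$ whose endpoint $\beta(1)$ lies on none
of the disks. The prolonged $\Sigma_l$ is totally real along $\beta$, so
the complex lines transversal to it form a locally trivial bundle over the
arc. Let $\phi_0(\lambda)$ be a holomorphic parametrization of
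$\Sigma_k^0$ near $x=\phi_0(0)$. Extend $\nu(0)=\phi_0'(0)$ to a smooth
field $\nu(t)$ along $\beta$ spanning transversal complex lines. In the
chart of $B_l$ put
\[
\phi_t(\lambda)=\beta(t)+\lambda\nu(t)+
\bigl(\phi_0(\lambda)-\beta(0)-\lambda\nu(0)\bigr).
\]
For small $\delta$ the map $\phi$ imbeds $[0,1]\times\bar\Delta_\delta$. By
transversality this solid tube meets the disks $\Sigma_j^0$ only in its
base $\phi_0(\bar\Delta_\delta)\subset\Sigma_k^0$ and in the part $\beta_x$
of its axis. The tubes of different double points are disjoint and miss
$F$.

Let $\ell$ be the broken line in $\rr^2$ with consecutive vertices $(1,0)$,
$(1,\delta/2)$, $(0,\delta/2)$, $(0,\delta)$, with its two corners rounded.
Replace the base of the tube in $\Sigma_k^0$ by the disk
$\{\phi_t(\lambda):(t,|\lambda|)\in\ell\}$. The new piece meets the axis
only at $\beta(1)$. After doing this at every double point we obtain
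pairwise disjoint smooth disks $D_k$ with $\d D_k=\d\Sigma_k$.

The holomorphic disks $\phi_t(\bar\Delta_a)$, $(t,a)\in\ell$, $a>0$, have
their boundaries in $D_k$. The first ones lie entirely in $D_k$, and the
last one is the base of the tube. By Lemma 1, a section over $D_k$ thus
yields a section over $\Sigma_k^0$ with the same values on $\d D_k$. Hence
$D_k$ controls $B_k$.
\qed

\head{Proof of Theorem 2.}
Take a locally finite cover $\{V_i\}$ of $\tilde X$ by open sets which are
geodesically convex for some metric, so that all their nonempty finite
intersections are contractible. We take it so fine that $\tau$ maps each
$V_i$ injectively into a small ball $B_i$. Fix an index $0$.

A {\it chain} is a sequence $c=(0,i_1,\dots,i_k)$ in which consecutive
indices belong to intersecting sets. An {\it elementary move} replaces
$(\dots,i,l,j,\dots)$ by $(\dots,i,j,\dots)$ when
$V_i\cap V_l\cap V_j\ne\emptyset$, or replaces $(\dots,i,i,\dots)$ by
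$(\dots,i,\dots)$, or is inverse to one of these. The nerve of the cover is
simply connected. So any two chains with the same last index are related by
finitely many elementary moves.

Let $I$ be the finite set of $i$ for which $V_i$ meets $\bar\Omega$. For
each $i\in I$ choose a chain $c_i$ ending in $i$. For all $i,j\in I$ with
$V_i\cap V_j\ne\emptyset$ choose a sequence of elementary moves from
$(c_i,j)$ to $c_j$. Let $\mathcal C$ be the finite set of all chains which
occur here, together with their initial segments. It is a tree with root
$(0)$, in which $(c,j)$ is joined to $c$.

By Lemma 3 there are disjoint disks $D_c$, $c\in\mathcal C$, missing the
points $\tau(x_j)$, such that if $c$ ends in $i$, then
$\d D_c\subset\tau(V_i)$ and $D_c$ controls $B_i$. We connect them as
follows.

\smallskip
(a) If $c$ ends in $i$ and $(c,j)\in\mathcal C$, join $\d D_c$ to
$\d D_{(c,j)}$ by the image of a path in $\tilde X$ which runs first in
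$V_i$ and then in $V_j$.

(b) For each $x_j$ choose $i\in I$ with $x_j\in V_i$, and a tiny smooth disk
in $\tau(V_i)$ through $\tau(x_j)$. Join its boundary to $\d D_{c_i}$ by an
arc in $\tau(V_i)$.

(c) Take a tiny affine copy of $H$ in a chart, and join one of its end
circles to $\d D_{(0)}$ by an arc.

\smallskip\noindent
The tiny pieces are chosen disjoint from each other and from the $D_c$.
Since $1+2<2n$, we can make all the arcs smooth, imbedded and disjoint, and
make them meet the pieces only at their ends. Thicken the arcs to narrow
bands and smooth the corners by adding to the bands. A boundary connected
sum of disks along a tree is a disk, and attaching a disk by a band does not
change a cylinder up to diffeomorphism. So the result is a smooth thin
Hartogs figure $S$. If (c) is omitted, it is a smooth disk.

Let $s$ be a section over $S$. For $c\in\mathcal C$ ending in $i$, the
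section over $B_i$ given by $D_c$ defines a lift $\sigma_c:V_i\to W$ of
$\tau$. Along the path in (a), $s$ agrees with $\sigma_c$ on the first part
and with $\sigma_{(c,j)}$ on the second. Hence $\sigma_c=\sigma_{(c,j)}$ at
a point of the connected set $V_i\cap V_j$, and so on all of it. In other
words, $\sigma_c$ is the continuation of $\sigma_{(0)}$ along the chain $c$.

An elementary move inside $\mathcal C$ does not change this continuation.
Indeed, the lifts over $V_j$ obtained along $(\dots,i,l,j)$ and
$(\dots,i,j)$ agree on $V_i\cap V_l\cap V_j$, hence on $V_j$, and the same
is then true at all later steps. Therefore $\sigma_{(c_i,j)}=\sigma_{c_j}$,
that is, $\sigma_{c_i}=\sigma_{c_j}$ on $V_i\cap V_j$. So the
$\sigma_{c_i}$, $i\in I$, glue to a lift $\sigma$ of $\tau$ over $\Omega$,
which is automatically holomorphic. Finally, (b) gives
$\sigma(x_j)=s(\tau(x_j))$.
\qed

\head{Proof of Theorem 1.}
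The implication i)$\Rightarrow$ii) is trivial. Assume iii). Since $H$ is
contractible, a figure $S$ lifts to a compact set $\tilde S\subset\tilde X$
on which $\tau$ is injective. Take $\Omega\supset\tilde S$. Then $\tau$ and
$\Phi$ are injective on $\tilde S$ and locally biholomorphic, so they are
injective on a neighborhood of $\tilde S$. This gives i).

Assume ii). For an $n$-dimensional Stein manifold $Y\subset\cc^N$ let $W_Y$
be the sheaf of germs of locally biholomorphic maps from $X$ to $Y$. It is
a locally Stein domain over $X$. Indeed, over a ball the components of the
sheaf of germs of holomorphic maps to $Y$ are domains of existence of
$N$-tuples of functions, so they are Stein. They remain Stein when the zero
divisor of the Jacobian is removed.

Given $\Omega$, take $S$ from Theorem 2. An open imbedding of a neighborhood
of $S$ into a Stein manifold $Y$ is a section of $W_Y$. Its continuation
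$\sigma$ gives a locally biholomorphic map $\Omega\to Y$. Thus $\Omega$ is a
domain over a Stein manifold. By \cite{Ro} it has a Stein envelope of
holomorphy $\hat\Omega$, with a locally biholomorphic map
$\Phi:\Omega\to\hat\Omega$ through which all holomorphic functions on
$\Omega$ factor.

Now let $x,y\in\Omega$ and $\tau(x)\ne\tau(y)$. Apply Theorem 2 again, with
the marked points $x,y$. The imbedding provided by ii) for the new figure
continues to a holomorphic map from $\Omega$ to a Stein manifold, which
takes different values at $x$ and $y$. So holomorphic functions on $\Omega$
separate $x$ and $y$, and $\Phi(x)\ne\Phi(y)$.
\qed

\head{Proof of the corollaries.}
For Corollary 1 apply Theorem 2 with $\Omega=\tilde X$, which is compact.
For $W$ take in turn the complement of a hypersurface, the sheaf of
holomorphic functions, and the sheaf of meromorphic maps to a compact
K\"ahler manifold. The last one is locally Stein by \cite{DG}, because such
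maps extend from a Hartogs figure to its polydisk \cite{Iv-1}. Tubular
neighborhoods of the smooth disk of Theorem 2 are the required balls.

For Corollary 2, note that iii) excludes compact analytic sets of positive
dimension in $\tilde X$, and that a rational curve lifts to $\tilde X$. A
holomorphically convex manifold without such sets is Stein, and a Stein
$\tilde X$ satisfies iii).
\qed

\noindent{\bf Remark.}
One may also ask for a neighborhood biholomorphic to an open subset of
$\cc^n$. By the proof above, a positive answer for all smooth figures
implies iii), and also that each $\Omega\Subset\tilde X$ has a locally
biholomorphic map $\Phi_0$ to $\cc^n$. So the answer is negative in every
manifold, even a Stein one, whose first Chern class is nonzero on $\pi_2$.

For $n\ge3$ and smooth figures these two conditions are also sufficient.
Regard $\Phi$ as a map to $\cc^N$. For distinct $x,y\in\tilde S$, the linear
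maps $\Lambda:\cc^N\to\cc^n$ for which $\Phi_0+\Lambda\Phi$ identifies $x$
and $y$ form an affine subspace of real codimension $2n>4$. So for almost
every small $\Lambda$ the map $\Phi_0+\Lambda\Phi$ imbeds a neighborhood of
$\tilde S$. We do not have a criterion for this variant of the question when
$n=2$ or when the figures are only continuous.

\paragraph{\S 3. Construction of the surfaces.}
The surfaces of Theorem 3 are double coverings, branched along the graph of
a function which admits no continuation, not even a finitely valued one.
Let $E\subset\Delta$ be closed, with $E\ne\Delta$. Suppose that the set
$E^*$ of its essential points is nonempty, and put
$U^*=\Delta\setminus E^*$.

The set $E^*$ is closed, and each of its points is essential for $E^*$.
Indeed, let $\bar b$ be a closed disk centered on $E^*$, and suppose that
$E^*\cap\bar b$ has zero capacity. A bounded function holomorphic off
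$E\cap\bar b$ extends first across the points outside $E^*$, where $E$ is
locally removable, and then across $E^*\cap\bar b$. So it is constant,
which is a contradiction. In particular $E^*$ has no isolated points.

\begin{lem}
There is a holomorphic function $\alpha:U^*\to\Delta$ with the following
property. If a disk $b\subset\Delta$ meets $E^*$, then on no nonempty open
subset of $b\cap U^*$ does $\alpha$ satisfy a monic polynomial equation with
coefficients holomorphic in $b$.
\end{lem}

\proof
Fix a disk $b$ meeting $E^*$, a disk $b'\Subset b\cap U^*$, and integers
$d,M$. Let $Z\subset H^\infty(U^*)$ consist of the functions which satisfy
on $b'$ a monic equation of degree $d$ with coefficients holomorphic and
bounded by $M$ in $b$. By Montel's theorem $Z$ is closed. We show that it
has no interior. The lemma then follows by applying Baire's theorem to all
rational $b,b'$ and all $d,M$, and multiplying by a small constant.

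Suppose $Z$ has an interior point. Then each $h\in H^\infty(U^*)$ is a
multiple of a difference of two elements of $Z$. So $h|_{b'}$ is integral
over $\mathcal O(b)$, and has degree at most $d^2$ over the field
$\mathcal M$ of meromorphic functions on $b$. Let $h_0$ have maximal degree.
For any $h$ and all but finitely many $c\in\cc$, the function $h_0+ch$ is a
primitive element of $\mathcal M(h_0,h)$. Hence $h|_{b'}\in\mathcal M(h_0)$
for every $h$.

Outside a discrete set $\Lambda\subset b$, the minimal polynomial of $h_0$
has holomorphic coefficients and simple roots. Since $E^*$ has no isolated
points, there are concentric disks $b_1\Subset b_2\Subset b$, centered on
$E^*$, with $b_2$ disjoint from $\Lambda$ and $b'$. Take a bounded function
$h$, holomorphic off $E^*\cap\bar b_1$ and nonconstant near infinity. On
$b'$ we have $h=\sum r_kh_0^k$ with $r_k\in\mathcal M$.

Continue this identity along a path in $b\setminus(\Lambda\cup\bar b_1)$
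from $b'$ to the annulus $b_2\setminus\bar b_1$. The germ $h_0$ continues to
a root of its minimal polynomial, and all these roots are holomorphic in
$b_2$. So $h$ extends meromorphically from the annulus to $b_2$. The monic
equation for $h$ persists under this continuation, and therefore the
extension has no poles. Thus $h|_{\cc\setminus\bar b_1}$ extends to a bounded
entire function, contrary to the choice of $h$.
\qed

Fix such an $\alpha$, and write $D=\Delta_{1+\eps}$.

\begin{lem}
Let $z:D\to\Delta$ be a nonconstant holomorphic function, and let
$F:H_\eps\to\pp^1$ be a holomorphic map such that:

\smallskip
i) $|F(\zeta,\eta)|>1$ whenever $z(\zeta)\in E^*$;

ii) over $z^{-1}(U^*)$, the function $F-\alpha\circ z$ is the square of a
holomorphic function near each of its zeros.

\smallskip\noindent
If $z(\zeta_0)\in E^*$, then the meromorphic extension of $F$ to
$D\times D$ has no zeros on $\{\zeta\}\times\bar\Delta$ for all
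$\zeta\ne\zeta_0$ close to $\zeta_0$.
\end{lem}

\proof
We may assume that $F\not\equiv\infty$. The extension exists by Levi's
theorem. Its indeterminacy points lie in $D\times\bar\Delta_{1-\eps}$, so
they project to a discrete set $\Lambda\subset D$. The set $T=z^{-1}(E^*)$
is closed and has no isolated points.

For $\zeta_0\in T$ choose a disk $b$ around $\zeta_0$ such that $|F|>1$ on
$b\times\sph^1$, and such that $b\setminus\{\zeta_0\}$ contains no point of
$\Lambda$ and no critical point of $z$. For $\zeta\in b\setminus\Lambda$ and
$|c|\le1$, the number of solutions $\eta\in\Delta$ of $F(\zeta,\eta)=c$
does not depend on $\zeta$ or $c$. Denote it by $N(\zeta_0)$. It takes the
same value at all points of $T\cap b$. We must show that $N\equiv0$.

Let $G$ be a component of $D\setminus T$. Applying i) at a boundary point
of $G$, we see that $F-\alpha\circ z$ does not vanish identically on
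$G\times D$. Call $G$ {\it even} if all components of the zero divisor of
this function have even multiplicity. By ii), this is so for the components
which meet $H_\eps$. Any other component lies in
$G\times\bar\Delta_{1-\eps}$, so it projects properly onto $G$. It follows
that $G$ is even if $0\in G$. It is also even if the divisor misses
$\{\zeta\}\times\bar\Delta$ for one $\zeta\in G$.

We claim that {\it a component $G$ meeting $b$ is even if and only if
$N(\zeta_0)=0$}. The ``if'' part has just been shown. Suppose that $G$ is
even and $N(\zeta_0)>0$. There is a point $\zeta_1\in b\cap\d G$ other than
$\zeta_0$, since otherwise $\zeta_0$ would be isolated in $T$. The map
$F(\zeta_1,\cdot)$ is nonconstant. Choose $c_1$ with
$1<c_1<\min_{\sph^1}|F(\zeta_1,\cdot)|$ which is not the modulus of a
critical value of this map on $\bar\Delta$. Put
$Q=\{\eta\in\Delta:|F(\zeta_1,\eta)|<c_1\}$.

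For $\zeta$ near $\zeta_1$ the function $F(\zeta,\cdot)$ is holomorphic near
$\bar Q$ and has no critical points on $\d Q$. Also $|F(\zeta,\cdot)|>1$ on
$\bar\Delta\setminus Q$. Let $\eta_j(\zeta)$ be its critical points in $Q$,
counted with multiplicity. By the residue formula the monic polynomial
\[
P(\zeta,v)=\prod_j\bigl(v-F(\zeta,\eta_j(\zeta))\bigr)
\]
has coefficients holomorphic near $\zeta_1$. If moreover $\zeta\in G$, then
$F(\zeta,\cdot)-\alpha(z(\zeta))$ has a zero in $Q$, because
$N(\zeta_0)>0$. This zero is multiple, because $G$ is even. Hence
$P(\zeta,\alpha(z(\zeta)))=0$ on a nonempty open set. But $z$ is invertible
near $\zeta_1$ and $z(\zeta_1)\in E^*$. This contradicts Lemma 4 and proves
the claim.

By the claim, the union of the even components and of
$\{\zeta\in T:N(\zeta)=0\}$ is open and closed in $D$. It contains $0$: if
$0\notin T$ this was noted above, and if $0\in T$, then $N(0)=0$ by i),
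since $\{0\}\times D\subset H_\eps$. So this union is all of $D$.
\qed

We now define a surface $Y(E)$ over $\Delta$ by gluing the two charts
\[
\{(z,u):z\in\Delta,\ |u|>1\}\quad\mbox{and}\quad
\{(z,w):z\in\Delta\setminus E,\ w\in\cc\}
\]
by means of
\[
w=u\bigl(1-\alpha(z)u^{-2}\bigr)^{1/2},\qquad z\notin E,\ |u|>1,
\]
with the principal branch of the root. For each $z\notin E$ this maps
$\{|u|>1\}$ biholomorphically onto $\{|w^2+\alpha(z)|>1\}$. The functions
$z$ and
\[
v=u^2=w^2+\alpha(z)
\]
are holomorphic on $Y(E)$. Two points with the same values of $z$ and $v$
lie in a common chart, so $Y(E)$ is Hausdorff. Over $E$ we have $|v|>1$. A
point where $v=\alpha(z)$ lies in the second chart, and there
$v-\alpha(z)=w^2$. So for every foliated holomorphic map $f$ into $Y(E)$,
the function $F=v\circ f$ satisfies i) and ii) of Lemma 5.

\head{Proof of Theorem 3, part 2).}
Here $0\in E^*$. Let $X$ be the open subset of $Y(E)$ given by
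\[
|v|<5+1/{\rm dist}(z,E),
\]
the right side being $+\infty$ on $E$. Put $\pi=z$ and
$\gamma_z=\{|u|=2\}$. Over $E$ the fiber is $\{|u|>1\}$, a disk punctured at
$u=\infty$. Over $U$ it is a double covering of a disk with one branch
point, hence a disk.

Let $f:H_\eps\to X$ be foliated and holomorphic, with
$f(\sph^1_1)\subset X_0$. If $\pi\circ f$ is constant, then $f(\sph^1_1)$ is
homotopic in $X_0$ to the contractible loop $f(\sph^1_0)$. Otherwise
$F=v\circ f$ extends holomorphically to $D\times D$, and Lemma 5 applies with
$\zeta_0=1$. By the argument principle, $F$ has index zero along
$\sph^1_\zeta$ for $\zeta\ne1$ close to $1$. By continuity the same is true
for $\zeta=1$. Since $v=u^2$ on $X_0$, the loop $f(\sph^1_1)$ is
contractible in $X_0$.
\qed

\head{Proof of Theorem 3, part 1).}
Take disjoint closed disks $K_j\subset U$ converging to $0$, and put
\[
E^+=E\cup\bigcup_jK_{2j},\qquad E^-=E\cup\bigcup_jK_{2j+1}.
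\]
These sets are closed, $E^+\cap E^-=E$, and $0$ is essential for both. Let
$X^\pm=\{|v^\pm|<16\}\subset Y(E^\pm)$. Glue $X^+$ to $X^-$ along the sets
$\Delta\times\{1<|u^\pm|<4\}$ by $u^+u^-=4$, and call the result $X$. Then
$v^+=16/v^-$ is a holomorphic map $X\to\pp^1$. Two points with the same $z$
and $v^+$ lie together in $X^+$ or in $X^-$, so $X$ is Hausdorff.

The fiber $X_z$ is an annulus with one end capped by a disk if
$z\notin E^+$, and the other end capped if $z\notin E^-$. So
$\gamma_z=\{|u^+|=2\}$ bounds a disk exactly when $z\in U$.

Let $f$ be foliated and holomorphic with $f(\sph^1_1)\subset X_0$. As
before, we may assume that $\pi\circ f$ is nonconstant. Since
$|v^\pm|\ge16$ outside $X^\pm$, both maps $v^\pm\circ f$ satisfy the
hypotheses of Lemma 5, for the sets $E^\pm$ respectively. So for
$\zeta\ne1$ close to $1$, the extension of $v^+\circ f$ has neither zeros
nor poles on $\{\zeta\}\times\bar\Delta$. Its index along $\sph^1_\zeta$ is
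zero, and again $f(\sph^1_1)$ is contractible in $X_0$.
\qed

\head{Proof of Theorem 3, part 3).}
Take an annular neighborhood of $\gamma_0$ in $X_0$. By Siu's theorem
\cite{Si} it has a Stein neighborhood in $X$, on which $\d/\d z$ lifts to a
holomorphic vector field. Its flow gives a holomorphic imbedding
\[
\psi:\Delta_\delta\times A\to X,\qquad A=\{1/R<|u|<R\},\qquad
\pi(\psi(z,u))=z.
\]
For small $\delta$, the circle $\gamma_z$ lies in $\psi(\{z\}\times A)$ and,
suitably oriented, is homotopic there to $c_z=\psi(\{z\}\times\sph^1)$. We
also take $\delta$ so small that $E\cap\bar\Delta_\delta$ has zero analytic
capacity. Then $U'=U\cap\Delta_\delta$ is connected and dense in
$\Delta_\delta$.

For $z\in U'$ the simple closed curve $c_z$ is contractible in $X_z$, so it
bounds a closed disk $D_z\subset X_z$. This disk is unique, since $X_z$ is
not a sphere. Near $D_z$, lift the real coordinate vector fields of the base
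to smooth fields which preserve $u$ near $c_z$. Their flows show that the
disks $D_z$ form a smoothly locally trivial family. In particular the side
of $c_z$ on which $D_z$ lies is locally constant, and hence constant on
$U'$. Replacing $u$ by $1/u$ if necessary, we may assume that it is the side
$|u|<1$.

Glue the union of the open disks $\hat D_z=D_z\cup\psi(\{z\}\times A)$ to
$U'\times\{1/R<|u|\le\infty\}$ by means of $\psi$. The result is a proper
holomorphic submersion over $U'$ with fibers $\pp^1$. It is locally
holomorphically trivial by the Fischer--Grauert theorem \cite{FG}. Let
$\Psi_z$ be the isomorphism of its fiber onto $\pp^1$ whose expression in
the coordinate $u$ has the form
\[
g_z(u)=u+\sum_{k\ge1}b_k(z)u^{-k},\qquad|u|>1/R.
\]
It is unique, and local triviality shows that it depends holomorphically on
$z\in U'$.

By the area theorem $|b_k|\le R^{-k-1}$. So the $b_k$ extend holomorphically
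to $\Delta_\delta$, with the same bounds. Thus $g_z$ is defined and
holomorphic in $z$ for all $z\in\Delta_\delta$, and it is univalent by
Hurwitz's theorem.

Let $\phi$ map $\Delta$ conformally onto the interior of the real analytic
Jordan curve $g_0(\sph^1)$. For small $\eps$ and $\delta'$, the map $\phi$
is univalent near $\bar\Delta_{1+\eps}$, and
\[
\phi(\{1-\eps\le|\eta|\le1+\eps\})\subset g_z(A)\qquad
\mbox{for }|z|<\delta'.
\]
If moreover $z\in U'$, then $\Psi_z(\hat D_z)$ is a simply connected domain
in $\cc$ containing $g_z(A)$. Hence it contains $\phi(\Delta_{1+\eps})$.

Choose $a\in U'$ with $|a|<\delta'/3$, and put $z=a(1-\zeta)$. Decrease
$\eps$ so that $z\in U'$ for $|\zeta|<\eps$. Define $f:H_\eps\to X$ by
\[
f(\zeta,\eta)=\left\{\begin{array}{ll}
\Psi_z^{-1}(\phi(\eta))&\mbox{for }|\zeta|<\eps,\\[2pt]
\psi\bigl(z,g_z^{-1}(\phi(\eta))\bigr)&\mbox{for }1-\eps<|\eta|<1+\eps.
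\end{array}\right.
\]
The two formulas agree where both apply, and $f$ is foliated, holomorphic
and injective. The loops $f(\sph^1_0)$ and $\gamma_a$ both bound disks in
$X_a$, while $f(\sph^1_1)=c_0$ is homologous to $\gamma_0$ in $X_0$. So $f$
is the imbedding required in Question 2.
\qed

The last proof uses $\Gamma$ only near $z=0$, and any circle in $X_0$ can be
included in such a local family. It therefore applies to every surface whose
fibers are disks with possible punctures, with $U$ the set of unpunctured
fibers. This justifies the ``only if'' statement made after Theorem 3.

\end{document}
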